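\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist{nosep}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bigsd}{\mathop{\bigtriangleup}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lra}{\leftrightarrow}

\title{Cut-Width and the Arrhenius Law for the Ising Model on Vertex-Transitive Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berger, Kenyon, Mossel and Peres asked for which graphs the relaxation time $\tau$ of the low temperature Ising Glauber dynamics is at least $\exp\{c\beta\xi\}$, where $\xi$ is the cut-width. Our first main result answers this positively, with the optimal constant, for all finite vertex-transitive graphs of bounded degree that have a supercritical percolation phase: $\log\tau=(2\beta+O(\sqrt\beta))\xi$, uniformly in the size of the graph. Without the percolation hypothesis, the same law holds up to an additive term that is polylogarithmic in the volume. We then consider the class proposed by those authors, namely balls in infinite graphs with $p_c<1$. We show that the bound fails in this generality, and that it holds for transitive graphs of polynomial growth. The proofs rest on a Peierls argument that follows the dynamics and does not use a planar or Euclidean structure. We also show that the cut-width of a transitive graph of bounded degree is comparable to its volume times its Cheeger constant.
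\end{abstract}

\section{Introduction}
The Arrhenius law says that the logarithm of the relaxation time of a metastable system is its energy barrier divided by the temperature. For a fixed finite system whose temperature tends to zero, this is a classical theorem~\cite{FW,HS}. When the temperature is fixed and the system grows, the number of ways to cross the barrier grows too, and the law may fail. This paper proves that it holds uniformly for the Ising model on vertex-transitive graphs.

\subsection{The setting}
Let $G=(V,E)$ be a finite connected simple graph with $n\ge2$ vertices. For $S\subset V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$. Such a set of edges is called a \emph{cut}. It is a \emph{bond} if $S$ and $V\setminus S$ are both nonempty and connected. Every cut is a disjoint union of bonds, and $\partial(S\sd T)=\partial S\sd\partial T$, where $\sd$ is the symmetric difference.

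We identify a spin configuration with its set of plus spins. The Ising measure at inverse temperature $\beta>0$ is then $\pi(S)\propto\exp\{-2\beta|\partial S|\}$. The Glauber dynamics resamples each spin at rate one from its conditional law. Its Dirichlet form and relaxation time are
\[
\mathcal E(f)=\sum_{\{S,S'\}:\,|S\sd S'|=1}\frac{\pi(S)\pi(S')}{\pi(S)+\pi(S')}\,(f(S)-f(S'))^2,
\qquad
\tau=\sup_f\frac{\operatorname{Var}_\pi(f)}{\mathcal E(f)}.
\]
The weight of the pair $\{S,S'\}$ lies between $\frac12\min\{\pi(S),\pi(S')\}$ and $\min\{\pi(S),\pi(S')\}$. Taking $f$ to be a single spin shows that $\tau\ge1$.

The \emph{cut-width} and the \emph{Cheeger constant} of $G$ are
\[
\xi=\min_{v_1,\dots,v_n}\ \max_i|\partial\{v_1,\dots,v_i\}|,
\qquad
h=\min_{0<|A|\le n/2}\frac{|\partial A|}{|A|},
\]
where the first minimum is over all orderings of $V$. For $U\subset V$, we write $\xi(U)$ for the cut-width of the induced subgraph $G[U]$, with $\xi(\emptyset)=0$.

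Let $P_p$ denote Bernoulli bond percolation. We use the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $G$ is vertex-transitive, with degree at most $\Delta$.
\item\label{A2} For given $p,\theta\in(0,1)$, we have $P_p(x\lra y)\ge\theta$ for all $x,y\in V$.
\end{enumerate}
Assumption~\ref{A2} is a finite-volume form of the condition $p_c<1$. The letters $C$ and $c$ denote positive constants that may change from line to line. They do not depend on $n$, and they do not depend on $\beta$ unless this is indicated.

\subsection{Main results}
Berger, Kenyon, Mossel and Peres~\cite[Proposition~1.1]{BKMP} proved that $\tau\le n\exp\{(4\xi+2\Delta)\beta\}$ on every graph of maximum degree $\Delta$. In their Problem~4, they ask for which graphs a lower bound
\begin{equation}\label{eq:question}
\tau\ge\exp\{c\beta\xi\}
\end{equation}
holds at low temperature. They note that it holds for Euclidean boxes, regular trees and expanders, and they propose the balls of infinite graphs with $p_c<1$ as a class to examine.

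\subsubsection{The Arrhenius law on transitive graphs}
Our first result identifies $\log\tau$ to leading order.

\begin{theorem}\label{thm:main}
Assume~\ref{A1}, and let $\beta\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If~\ref{A2} holds, then there are $C,C'$ depending only on $\Delta,p,\theta$ such that
\[
|\log\tau-2\beta\xi|\le C\bigl(\xi+\sqrt{\beta\xi\log n}\bigr)\le C'\sqrt\beta\,\xi .
\]
\item There is an absolute constant $a\ge1$ such that, whenever $\operatorname{diam}G\le n/(\log n)^a$, the conclusion of~(i) holds with constants depending only on $\Delta$. Without any condition on the diameter,
\[
|\log\tau-2\beta\xi|\le C(\Delta)\bigl(\xi+\beta(\log n)^{a+1}\bigr).
\]
\end{enumerate}
\end{theorem}

Thus, under~\ref{A1} and~\ref{A2}, the bound~\eqref{eq:question} holds with any $c<2$ once $\beta$ exceeds a threshold that is independent of $n$. It fails at large $\beta$ for every $c>2$.

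For a fixed graph and $\beta\to\infty$, the role of the cut-width as an energy barrier is known; see Montanari and Saberi~\cite{MS}, and~\cite{DHJN} for barriers on random graphs. At fixed temperature, lower bounds were obtained for boxes by Thomas~\cite{Thomas}, for trees in~\cite{BKMP}, and for certain nonamenable graphs by Bianchi~\cite{Bianchi}. For planar boxes the exact exponent is the surface tension~\cite{CGMS}. Each of these proofs uses the particular geometry of the graph. Theorem~\ref{thm:main} requires no knowledge of the optimal ordering, or even of the order of magnitude of $\xi$.

\subsubsection{Cut-width and isoperimetry}
Our second result is combinatorial. It is needed for Theorem~\ref{thm:main}, and it also determines $\xi$ up to a constant factor.

\begin{theorem}\label{thm:width}
There is an absolute constant $C_0$ such that, under~\ref{A1}, for all $A,U\subset V$ with $0<|A|\le n/2$,
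\[
\xi(U)\le C_0\Delta\,|\partial A|\max\{1,|U|/|A|\}.
\]
In particular, $\xi(A)\le C_0\Delta|\partial A|$ and $\lfloor n/2\rfloor h\le\xi\le C_0\Delta nh$.
\end{theorem}

The usual method of recursive separation bounds the cut-width by a sum over scales; see~\cite{HHKL} for the resulting comparison with separation profiles. In general this sum loses a logarithm, and binary trees show that the loss is real. Theorem~\ref{thm:width} says that there is no such loss on transitive graphs. Its proof uses a dichotomy in the spirit of the theorem of DeVos and Mohar~\cite{DM} on small separations and ring-like graphs.

\subsubsection{Balls in infinite graphs}
Our third result concerns the class proposed in~\cite{BKMP}. For an infinite connected locally finite graph $\Gamma$ with a root $o$, let $G_r$ be the subgraph induced by the ball $B(o,r)$. Write $\tau_r$ and $\xi_r$ for its relaxation time and cut-width.

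\begin{theorem}\label{thm:balls}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\Gamma$ be transitive, of polynomial growth, with $p_c(\Gamma)<1$. Then $\xi_r\to\infty$, and there are $C,r_0$ depending only on $\Gamma$ such that
\[
|\log\tau_r-2\beta\xi_r|\le C\bigl(\xi_r+\beta\sqrt{\xi_r}\bigr)\qquad\text{for all }\beta>0,\ r\ge r_0 .
\]
\item There are a graph $\Gamma$ of bounded degree with $p_c(\Gamma)<1$ and radii $r_k$ such that $\xi_{r_k}\to\infty$ and, for every $\beta>0$ and all large $k$,
\[
\log\tau_{r_k}\le C(\beta)(\log\xi_{r_k})^2 .
\]
\end{enumerate}
\end{theorem}

The condition $p_c<1$ alone therefore does not imply~\eqref{eq:question} at any temperature. We do not claim a characterisation of all graphs satisfying~\eqref{eq:question}. In particular, we do not treat balls in transitive graphs of superpolynomial growth.

\subsection{Key ingredients for the proofs}
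Every path of single flips from $\emptyset$ to $V$ visits a set whose boundary has at least $\xi$ edges. At fixed temperature this gives no bottleneck, because a typical configuration already has a number of boundary edges proportional to $n$. To separate the interface from this thermal noise, we need three things:
\begin{itemize}
\item an exponential bound on the number of bonds, which follows from~\ref{A2} by an argument of Easo, Severo and Tassion~\cite{EST};
\item a canonical decomposition of $\partial S$ into contours that is stable under single flips;
\item a bound on the cut-width of the region enclosed by a small contour.
\end{itemize}

The decomposition of a cut into bonds is not unique. We therefore take as contours the blocks of the graph obtained by contracting all edges outside $\partial S$. Erasing the small contours of $S$ gives a set $S^*$. A single flip in $S$ may change $S^*$ at many vertices. We show that this change can be carried out one vertex at a time, at an extra cost controlled by Theorem~\ref{thm:width}. Hence a passage between the two phases must visit a configuration whose \emph{large} contours have nearly $\xi$ edges in total. The Peierls bound then estimates the probability of this rare event.

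\subsection{Examples}
Every finite transitive graph satisfies
\begin{equation}\label{eq:aldous}
h\ge\frac1{2\operatorname{diam}G};
\end{equation}
see~\cite{Aldous,BaSz}. Together with Theorem~\ref{thm:width}, this often determines the order of $\xi$. The Heisenberg group over $\mathbb Z_m$, with its standard generators, has $n=m^3$ and diameter of order $m$. It projects onto the cycle $\mathbb Z_m$, so $\xi\asymp m^2$. The lamplighter group $\mathbb Z_2\wr\mathbb Z_m$, generated by the moves and the switch, has $n=m2^m$ and diameter of order $m$. The half on which a given lamp is lit has $2^{m-1}$ boundary edges, so $\xi\asymp2^m$. For all large $\beta$, Theorem~\ref{thm:main} gives $\log\tau\asymp\beta m^2$ and $\log\tau\asymp\beta2^m$ respectively.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains the upper bound on $\tau$ and the counting of bonds. Section~\ref{sec:lower} proves a lower bound on $\tau$ that does not assume transitivity. We prove Theorem~\ref{thm:width} and then Theorem~\ref{thm:main} in Section~\ref{sec:trans}, and Theorem~\ref{thm:balls} in Section~\ref{sec:balls}.

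\section{Preliminaries: Energy barriers and bonds}\label{sec:prelim}
The upper bound refines the canonical path argument of~\cite{BKMP}. The improvement comes from using an increasing eigenfunction, as in Nacu~\cite{Nacu}.

\begin{lemma}\label{lem:upper}
On every graph, $\tau\le n e^{2\beta\xi}$.
\end{lemma}
\begin{proof}
The semigroup $(Q_t)$ of the dynamics preserves increasing functions, and these span all functions. So some increasing $g$ has a nonzero projection $g_1=\lim_{t\to\infty} e^{t/\tau}(Q_tg-\pi(g))$ on the eigenspace of the spectral gap, and $g_1$ is increasing. Then $f(S)=g_1(S)-g_1(V\setminus S)$ lies in the same eigenspace, and $f(V)>0$.

Let $P_i=\{v_1,\dots,v_i\}$ for an optimal ordering. Then $\pi(S)\le e^{2\beta\xi}\pi(S\sd P_i)$ for all $S$ and $i$. Since $f(S\sd P_n)=-f(S)$, the Cauchy--Schwarz inequality gives
\[
4\pi(f^2)\le n\sum_{i=1}^n\sum_S\pi(S)\bigl(f(S\sd P_i)-f(S\sd P_{i-1})\bigr)^2\le4ne^{2\beta\xi}\mathcal E(f).\qedhere
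\]
\end{proof}

Let $\mathcal G$ be the graph whose vertices are the sets $T\subset V$ with $|\partial T|<\xi$, two sets being adjacent if they differ in one vertex. The next lemma is standard; the proof is the uncrossing argument of Bienstock and Seymour~\cite{BiSe}.

\begin{lemma}\label{lem:barrier}
The sets $\emptyset$ and $V$ lie in different components of $\mathcal G$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence $\emptyset=T_0,\dots,T_m=V$ with $|T_i\setminus T_{i-1}|\le1$ and $|\partial T_i|<\xi$ for all $i$. For this $m$, choose one that minimises $\sum|\partial T_i|$ and then $\sum|T_i|$. Suppose that $T_{i-1}\not\subset T_i$. Replacing $T_i$ by $T_{i-1}\cup T_i$ preserves the condition on increments, so $|\partial(T_{i-1}\cup T_i)|\ge|\partial T_i|$. By submodularity, $|\partial(T_{i-1}\cap T_i)|\le|\partial T_{i-1}|$. Replacing $T_{i-1}$ by $T_{i-1}\cap T_i$ now contradicts minimality. The sequence is therefore increasing, and it defines an ordering of width less than $\xi$, which is impossible.
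\end{proof}

The following lemma and its proof are a finite-volume version of an argument of Easo, Severo and Tassion~\cite{EST}.

\begin{lemma}\label{lem:bonds}
Assume~\ref{A2}, and put $\Lambda=(1-p)^{-1}(2/(p\theta))^{3/\theta}$. For all $x\ne y$ and $k\ge1$, at most $\Lambda^k$ bonds with $k$ edges separate $x$ from $y$.
\end{lemma}
\begin{proof}
Let $\partial A$ be such a bond, with $x\in A$. Let $L$ be the set of its endpoints in $A$, so that $|L|\le k$. Consider percolation on the connected graph $G[A]$. By~\ref{A2}, every $u\in A$ is connected to $L$ with probability at least $\theta$.

Put $x_1=x$. Given $X_m=\{x_1,\dots,x_m\}$, suppose that some $u\in A$ has $P_p(u\lra X_m)<\theta/2$. We can then choose such a $u$ with a neighbour in $A$ for which this inequality fails. Call it $x_{m+1}$. By the Harris inequality, $P_p(x_{m+1}\lra X_m)\ge p\theta/2$.

Each event $\{x_i\lra L,\ x_i\not\lra X_{i-1}\}$ has probability at least $\theta/2$. At most $k$ of these events occur together, since they involve distinct clusters meeting $L$. So the construction stops at some $m\le2k/\theta$, and then every vertex of $A$ is connected to $X_m$ with probability at least $\theta/2$. By the Harris inequality, all of $L$ is connected to $x$ in $G[A]$ with probability at least $(p\theta/2)^m(\theta/2)^k\ge(p\theta/2)^{3k/\theta}$.

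With probability at least $\Lambda^{-k}$, this happens and all edges of $\partial A$ are closed. The cluster $\mathcal C$ of $x$ in $G$ then satisfies $L\subset\mathcal C\subset A$, so $V\setminus A$ is the component of $y$ in $G-\mathcal C$. Hence these events are disjoint for distinct bonds.
\end{proof}

\section{A lower bound on the relaxation time}\label{sec:lower}
In this section, we replace~\ref{A1} and~\ref{A2} by a single assumption.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} All degrees are at most $\Delta$, and for each $k$ every edge lies in at most $\Lambda^k$ bonds with $k$ edges, where $\Lambda\ge1$.
\end{enumerate}
A bond separates the endpoints of each of its edges. So, by Lemma~\ref{lem:bonds}, a graph of bounded degree satisfying~\ref{A2} satisfies~\ref{B1}. For an integer $\ell\ge0$, define
\[
w(\ell)=\max\{\xi(A):|A|\le n/2,\ |\partial A|\le\ell\}.
\]

\begin{theorem}\label{thm:criterion}
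Assume~\ref{B1}. There is $C=C(\Delta,\Lambda)$ such that, for all $\beta>0$ and all integers $\ell\ge0$,
\[
\log\tau\ge2\beta\bigl(\xi-w(\ell)-\Delta\ell\bigr)-C\xi\Bigl(1+\frac{\log n}{\ell+1}\Bigr)-\log n .
\]
\end{theorem}

\subsection{Contours}
Let $F\subset E$ be a union of cuts, and let $G_F$ be the multigraph obtained by contracting all edges outside $F$. It is connected and has no loops. Its cuts and bonds are exactly the cuts and bonds of $G$ contained in $F$. The \emph{contours of $F$} are the edge sets of the blocks of $G_F$, that is, of its maximal connected subgraphs without a cut vertex. They partition $F$.

Two distinct edges lie in the same block if and only if some bond contains both, and the bonds of a connected graph are the bonds of its blocks~\cite[Section~3.1]{Diestel}. This gives two properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $D\subset F$ is a cut and $\gamma$ is a contour of $F$, then $D\cap\gamma$ is a cut. In particular, the contours of a cut are cuts.
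\item\label{C2} If $F'\subset F$ is also a union of cuts, then each contour of $F'$ is contained in a contour of $F$.
\end{enumerate}
By a \emph{contour} we mean a contour of some $F$.

\begin{lemma}\label{lem:count}
Under~\ref{B1}, at most $(4\Lambda)^{2k}$ contours with $k$ edges contain a given edge.
\end{lemma}
\begin{proof}
Define a \emph{bond tree at $e$} recursively. It consists of a bond containing $e$, together with either nothing or a bond tree at $e'$ for each edge $e'$ of that bond. We consider only finite trees. Give a tree the weight $(4\Lambda)^{-s}$, where $s$ is the sum of the sizes of its bonds. Let $y_d$ be the maximum over $e$ of the total weight of the trees at $e$ with at most $d$ levels. Then $y_0=0$ and $y_{d+1}\le\sum_{j\ge1}4^{-j}(1+y_d)^j$. By induction, $y_d\le1$ for all $d$.

Now consider a block of some $G_F$ that has $k$ edges and contains $e$. The edges of the block at any one of its vertices form a bond, because deleting that vertex leaves the block connected. The sizes of these bonds add up to $2k$. A spanning tree of the block, rooted at an endpoint of $e$, arranges them into a bond tree at $e$ of weight $(4\Lambda)^{-2k}$. The contour is the union of these bonds, so distinct contours give distinct trees.
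\end{proof}

\subsection{Erasing small contours}
Fix $\ell$, and write $w=w(\ell)$ and $K=\xi-w-\Delta\ell$. Assume in this subsection that $K>0$. We call an edge set \emph{small} if it has at most $\ell$ edges, and \emph{large} otherwise. We call $A\subset V$ \emph{narrow} if $\xi(A)\le w$.

\begin{lemma}\label{lem:interior}
For each small cut $D$, there is a unique narrow set $I(D)$ with boundary $D$. If $D,D'$ are cuts and $D\cup D'$ is small, then $I(D\sd D')=I(D)\sd I(D')$.
\end{lemma}
\begin{proof}
We claim that $V$ cannot be covered by narrow sets $A_1,A_2,\dots$ whose boundaries lie in one small set $B$. Indeed, list $A_1$, then $A_2\setminus A_1$, and so on, each in an optimal order. An edge outside $B$ has both endpoints in the same piece. This ordering therefore has width at most $w+\ell<\xi$, a contradiction.

The smaller side of $D$ is narrow by the definition of $w$. By the claim, the other side is not. Finally, $I(D\sd D')$ equals either $I(D)\sd I(D')$ or its complement. In the second case, the three narrow sets would cover $V$.
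\end{proof}

\begin{lemma}\label{lem:erase}
Let $|\partial T|<\xi-w$, and let $D\subset\partial T$ be a small cut. Then $T$ is connected in $\mathcal G$ to $T\sd I(D)$, whose boundary is $\partial T\setminus D$.
\end{lemma}
\begin{proof}
Flip the vertices of $I(D)$ in an optimal order for $G[I(D)]$. For each initial segment $P$, at most $w$ edges of $\partial P$ lie outside $D$. Since $D\subset\partial T$, we get $|\partial(T\sd P)|\le|\partial T|+w<\xi$.
\end{proof}

For $S\subset V$, define
\[
S^*=S\sd\bigsd_\gamma I(\gamma),
\]
where $\gamma$ runs over the small contours of $\partial S$. Then $\partial S^*$ is the union of the large contours of $\partial S$, and $(V\setminus S)^*=V\setminus S^*$.

For $v\in V$, write $\partial v=\partial\{v\}$, and let $\mathcal L(S,v)$ be the union of the large contours of $\partial S\cup\partial v$. Note that $\mathcal L(S,v)=\mathcal L(S\sd\{v\},v)$. Put
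\[
\mathcal B_v=\{S:|\partial S\cap\mathcal L(S,v)|\ge K\}.
\]
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:step}
Let $S'=S\sd\{v\}$. If neither $S$ nor $S'$ lies in $\mathcal B_v$, then $S^*$ and $(S')^*$ are vertices of $\mathcal G$ in the same component.
\end{lemma}
\begin{proof}
Let $\mathcal L=\mathcal L(S,v)$, and let $B$ run over the small contours of $\partial S\cup\partial v=\partial S'\cup\partial v$. By~\ref{C1}, we may define
\[
T=S\sd\bigsd_BI(\partial S\cap B),\qquad T'=S'\sd\bigsd_BI(\partial S'\cap B).
\]
Then $\partial T=\partial S\cap\mathcal L$ and $\partial T'=\partial S'\cap\mathcal L$. Both have fewer than $K$ edges.

By~\ref{C2}, each $\partial S\cap B$ is a disjoint union of small contours of $\partial S$. Lemma~\ref{lem:interior} then shows that $S^*=T\sd\bigsd_\gamma I(\gamma)$, where $\gamma$ now runs over the small contours of $\partial S$ contained in $\mathcal L$. These are disjoint small cuts in $\partial T$. Repeated use of Lemma~\ref{lem:erase} connects $T$ to $S^*$ in $\mathcal G$. In the same way, $T'$ is connected to $(S')^*$.

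It remains to connect $T$ to $T'$. The boundary of $T\sd\{v\}$ is the disjoint union of $\partial T'$ and the small cuts $\partial v\cap B$. These cuts are absent if $\ell=0$, and have at most $\Delta$ edges in total otherwise. Hence
\[
|\partial(T\sd\{v\})|<K+\Delta\ell=\xi-w .
\]
By Lemma~\ref{lem:interior}, $T'=T\sd\{v\}\sd\bigsd_BI(\partial v\cap B)$. So Lemma~\ref{lem:erase} connects $T\sd\{v\}$, which is a neighbour of $T$, to $T'$.
\end{proof}

\subsection{The bottleneck}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $\alpha=\log(48\Lambda^2)+(\log|E|)/(\ell+1)$. Since $\xi\ge1$ and $|E|\le n^2$, it suffices to prove that
\begin{equation}\label{eq:goal}
\log\tau\ge2\beta K-\alpha\xi-2\alpha\Delta-\log n .
\end{equation}
If $K\le0$ or $\alpha>2\beta$, this follows from $\tau\ge1$. We therefore assume that $K>0$ and $\alpha\le2\beta$. By Lemma~\ref{lem:count}, the sum over all large contours satisfies
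\begin{equation}\label{eq:sum}
\sum_{\gamma}e^{-\alpha|\gamma|}\le|E|\sum_{k\ge\ell+1}3^{-k}|E|^{-k/(\ell+1)}\le\frac12 .
\end{equation}
For every cut $D=\partial A$, the injection $S\mapsto S\sd A$ gives the Peierls bound
\begin{equation}\label{eq:peierls}
\pi(D\subset\partial S)\le e^{-2\beta|D|}.
\end{equation}

We first estimate $\pi(\mathcal B_v)$. If $S\in\mathcal B_v$, then $\mathcal L=\mathcal L(S,v)$ is a disjoint union of large contours. By~\ref{C1}, $D=\partial S\cap\mathcal L$ is a cut, and $\mathcal L\setminus\partial v\subset D\subset\mathcal L$. Given $\mathcal L$, there are at most $2^\Delta$ choices for $D$. Since $|D|\ge K$ and $|D|\ge|\mathcal L|-\Delta$, we have
\[
e^{-2\beta|D|}\le e^{-(2\beta-\alpha)K}e^{\alpha\Delta}e^{-\alpha|\mathcal L|}.
\]
By~\eqref{eq:sum}, the sum of $e^{-\alpha|\mathcal L|}$ over all possible $\mathcal L$ is at most $\prod_\gamma(1+e^{-\alpha|\gamma|})\le2$. Hence~\eqref{eq:peierls} yields
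\begin{equation}\label{eq:bad}
\pi(\mathcal B_v)\le2^{\Delta+1}e^{\alpha\Delta}e^{-(2\beta-\alpha)K}.
\end{equation}

Let $f(S)=1$ if $S^*$ is in the component of $V$ in $\mathcal G$, let $f(S)=-1$ if $S^*$ is in the component of $\emptyset$, and let $f(S)=0$ otherwise. This is well defined by Lemma~\ref{lem:barrier}. Since $f(V\setminus S)=-f(S)$, the mean of $f$ is zero. By~\eqref{eq:sum} and~\eqref{eq:peierls}, with probability at least $1/2$ the cut $\partial S$ has no large contour. In that case $S^*\in\{\emptyset,V\}$. Thus $\operatorname{Var}_\pi(f)\ge1/2$.

By Lemma~\ref{lem:step}, $f(S)=f(S\sd\{v\})$ unless one of the two sets lies in $\mathcal B_v$. Therefore $\mathcal E(f)\le4\sum_v\pi(\mathcal B_v)$, and~\eqref{eq:bad} gives
\[
\tau\ge\frac{e^{(2\beta-\alpha)K}}{2^{\Delta+4}e^{\alpha\Delta}\,n}.
\]
As $K\le\xi$ and $2^{\Delta+4}\le48^\Delta\le e^{\alpha\Delta}$, this proves~\eqref{eq:goal}.
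\end{proof}

\section{Vertex-transitive graphs}\label{sec:trans}
\subsection{A growth dichotomy}
We first show that a transitive graph either grows faster than linearly over a bounded range of radii, or has only small spheres. It is important that the constant does not depend on the degree.

\begin{lemma}\label{lem:growth}
There is an absolute integer $M\ge2$ with the following property. Let $H$ be a finite connected transitive graph whose balls of radius $r$ have $b(r)$ vertices. Then either $b(M)\ge2Mb(1)$, or every sphere of $H$ has at most $2b(M)$ vertices.
\end{lemma}
\begin{proof}
Let $q=101$, and define $r_j$ by $2r_j+1=3q^j$, so that $r_0=1$. Choose $J$ with $(1+1/q)^J\ge6$, and put $M=2r_J$. If $\operatorname{diam}H\le M$, the second alternative holds. If $b(r_{j+1})\ge(q+1)b(r_j)$ for all $j<J$, then $b(M)\ge6q^Jb(1)\ge2Mb(1)$. We may therefore assume that $\operatorname{diam}H>M$, and that $b(R)<(q+1)b(r)$ for $r=r_j$, $R=r_{j+1}$ and some $j<J$.

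By transitivity, each vertex $x$ is the midpoint of a geodesic with $2R+1=q(2r+1)$ vertices. Along it we can centre $q$ disjoint balls of radius $r$ inside $B(x,R)$. There is no room for one more, so every vertex of $B(x,R-r)$ is within distance $2r$ of the geodesic. Put $\varepsilon=4r$. Projecting to a nearest point of the geodesic gives a map $\varphi_x:B(x,R-r)\to\mathbb Z$ such that
\begin{equation}\label{eq:chart}
\bigl|\,|\varphi_x(y)-\varphi_x(z)|-\dist(y,z)\bigr|\le\varepsilon .
\end{equation}
Put $T=13\varepsilon$, and note that $T+5\varepsilon\le R-r$.

Fix a vertex $o$, and normalise $\varphi_o(o)=0$. Spheres about $o$ of radius less than $T$ lie in $B(o,M)$. Let $g,g'$ be geodesics from $o$ of the same length, at least $T$, such that $\varphi_o(g(T))$ and $\varphi_o(g'(T))$ have the same sign. We claim that
\begin{equation}\label{eq:close}
\dist(g(t),g'(t))\le4\varepsilon\qquad\text{for all }t.
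\end{equation}
This will show that each remaining sphere is covered by two balls of radius $4\varepsilon\le M$.

We may take the common sign to be positive. For $t\le T$, applying~\eqref{eq:chart} to $o$, $g(t)$ and $g(T)$ gives $t-2\varepsilon\le\varphi_o(g(t))\le t+\varepsilon$. The same holds for $g'$, and~\eqref{eq:close} follows for these $t$.

Let $t>T$, and assume~\eqref{eq:close} at all earlier times. Put $y=g(t)$, $y'=g'(t)$, $z=g(t-T)$ and $z'=g'(t-T)$. Then $\dist(z,z')\le4\varepsilon$ and $\dist(y,y')\le4\varepsilon+2\le5\varepsilon$. All four points lie in the domain of $\varphi=\varphi_y$, which we orient so that $\varphi(y)\ge\varphi(z)$. By~\eqref{eq:chart}, each of $\varphi(y),\varphi(y')$ exceeds each of $\varphi(z),\varphi(z')$ by at least $T-12\varepsilon>0$. Comparing distances from $o$ shows that $\dist(y',z)\ge T=\dist(y,z)$. Hence
\[
\varphi(y')-\varphi(z)\ge T-\varepsilon,\qquad\varphi(y)-\varphi(z)\le T+\varepsilon,
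\]
so $\varphi(y)-\varphi(y')\le2\varepsilon$. The same argument with $z'$ gives $\varphi(y')-\varphi(y)\le2\varepsilon$. Thus $\dist(y,y')\le3\varepsilon$, which completes the induction.
\end{proof}

\subsection{The bound on the cut-width}
\begin{proof}[Proof of Theorem~\ref{thm:width}]
Write $m=|A|$, $W=|\partial A|$ and $\eta=2W/m$. Constants in this proof are absolute. If $\eta>1/4$, then $\xi(U)\le\Delta|U|\le8\Delta W|U|/m$. So assume that $\eta\le1/4$.

\emph{Step 1: an invariant pseudometric.} Let $g$ be a uniformly random automorphism of $G$, and set
\[
d(x,y)=\frac nm\,P(gA\text{ contains exactly one of }x,y)=2-\frac{2n}m\,P(x,y\in gA)
\]
for $x\neq y$, with $d(x,x)=0$. By transitivity, for every $x$,
\begin{equation}\label{eq:sums}
\sum_{y\sim x}d(x,y)=\eta,\qquad\sum_{y\in V}(2-d(x,y))=2m .
\end{equation}
Let $N(\delta)=|\{y:d(x,y)\le\delta\}|$. Since $d\le2$, the second identity gives $N(3/2)\le4m$. As $2m\le n$, it also gives a vertex $y$ with $d(x,y)\ge1$.

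Let $\eta\le\delta\le1/4$. Along a path from $x$ to $y$, the function $d(x,\cdot)$ changes by at most $\delta$ per step. It therefore takes a value in $[4i\delta,(4i+1)\delta]$ for each integer $0\le i\le1/(4\delta)$. The $d$-balls of radius $\delta$ about the corresponding vertices are disjoint and lie within $d$-distance $3/2$ of $x$. Hence
\begin{equation}\label{eq:linear}
N(\delta)\le16m\delta\qquad(\eta\le\delta\le1/4).
\end{equation}
Let $\delta_j=M^j\eta$. Let $k\ge0$ be the least index for which $\delta_{k+1}>1/4$ or $N(\delta_{k+1})<2MN(\delta_k)$. Then $\delta_k\le1/4$, and
\begin{equation}\label{eq:geometric}
N(\delta_j)\le(2M)^{j-k}N(\delta_k)\le16m\delta_j2^{j-k}\qquad(0\le j\le k).
\end{equation}

\emph{Step 2: recursive cutting.} We use the usual passage from an average of cut metrics to a sparse cut~\cite{LLR}. If $X\subset V$ has $s\ge2N(\delta_j)$ vertices, then the sum of $d$ over unordered pairs in $X$ is at least $s^2\delta_j/4$. By~\eqref{eq:sums}, its sum over the edges of $G[X]$ is at most $s\eta/2$. So some translate $gA$ splits $X$ into nonempty sets $X_1,X_2$, with $|X_1|\le|X_2|$, joined by at most
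\[
\frac{2\eta}{s\delta_j}|X_1||X_2|\le\frac{2\eta}{\delta_j}|X_1|
\]
edges.

Define $\psi(s)=2\eta/\delta_j$, where $j\le k$ is the largest index with $s\ge2N(\delta_j)$. If there is no such index, put $\psi(s)=2\Delta$; in that case we split off a single vertex. The function $\psi$ is nonincreasing. Every $X$ with at least two vertices has a splitting for which
\[
\xi(X)\le\max\{\xi(X_1),\xi(X_2)\}+\psi(|X|)\,|X_1|.
\]
By induction, $\xi(X)\le\sum_{s=1}^{|X|}\psi(s)$. Using~\eqref{eq:geometric} and $m\eta=2W$, we obtain
\begin{equation}\label{eq:pieces}
\xi(X)\le4\Delta N(\delta_0)+\sum_{j<k}\frac{4\eta N(\delta_{j+1})}{\delta_j}+\frac{2\eta|X|}{\delta_k}\le C\Delta W+\frac{4W|X|}{m\delta_k}.
\end{equation}
If $\delta_{k+1}>1/4$, then $\delta_k>1/(4M)$, and taking $X=U$ proves the required bound.

\emph{Step 3: the one-dimensional case.} Otherwise, $\delta=\delta_k$ satisfies $M\delta\le1/4$ and $N(M\delta)<2MN(\delta)$. Let $H$ be the graph on $V$ that joins distinct vertices at $d$-distance at most $\delta$. It is transitive, and it contains $G$ because $\delta\ge\eta$. Its balls satisfy $b(1)=N(\delta)$ and $b(M)\le N(M\delta)$. By Lemma~\ref{lem:growth} and~\eqref{eq:linear}, every sphere of $H$ has at most $\sigma=32Mm\delta$ vertices.

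Let $B_i$ be the ball of radius $i$ in $H$ about a fixed vertex. For $0\le u<\delta$, put $A_{i,u}=\{y:d(y,B_i)\le u\}$, so that $B_i\subset A_{i,u}\subset B_{i+1}$. An edge of $G$ leaving $A_{i,u}$ has its inner endpoint in the sphere of radius $i$ or $i+1$. A given edge $xy$ leaves $A_{i,u}$ for a set of $u$ of measure at most $d(x,y)$. Averaging over $u$ and using~\eqref{eq:sums}, we find sets $A_i$ with
\[
B_i\subset A_i\subset B_{i+1},\qquad|\partial A_i|\le2\sigma\eta/\delta=128MW .
\]
Put $A_{-1}=\emptyset$. The sets $A_i$ increase to $V$, and $|A_i\setminus A_{i-1}|\le2\sigma$. So~\eqref{eq:pieces} gives $\xi(A_i\setminus A_{i-1})\le C\Delta W$. Listing these pieces one after another shows that
\[
\xi(U)\le\xi\le\max_i\bigl(|\partial A_{i-1}|+|\partial A_i|+\xi(A_i\setminus A_{i-1})\bigr)\le C\Delta W .
\]

The upper bounds in the last sentence of the theorem are the cases $U=A$ and $U=V$. The lower bound follows by considering the first $\lfloor n/2\rfloor$ vertices of an optimal ordering.
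\end{proof}

\subsection{Proof of the Arrhenius law}
For part~(ii), we use the following special case of a theorem of Hutchcroft and Tointon.

\begin{theorem}[{\cite[Theorem~1.2]{HT}}]\label{thm:HT}
There is an absolute constant $a\ge1$ such that, for every $\Delta$, some $p=p(\Delta)<1$ has the following property. If~\ref{A1} holds and $\operatorname{diam}G\le n/(\log n)^a$, then with $P_p$-probability at least $0.9$ there is a cluster with at least $0.9n$ vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ denote the diameter of $G$.

(i) We first show that $\log n\le C\xi$. Take $x,y$ at distance $D$. The cuts $\partial B(x,i)$, $0\le i<D$, are disjoint, so at least $D/2$ of them have at most $\Delta n/D$ edges. Each contains a bond separating $x$ from $y$. Lemma~\ref{lem:bonds} gives $D/2\le(2\Lambda)^{\Delta n/D}$. With $u=n/D\ge1$, this reads $n\le2u(2\Lambda)^{\Delta u}$, so $\log n\le Cu$. By~\eqref{eq:aldous}, $\xi\ge\lfloor n/2\rfloor/(2D)\ge u/6$, as required.

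Lemma~\ref{lem:upper} now gives $\log\tau\le2\beta\xi+C\xi$. For the lower bound, Theorem~\ref{thm:width} gives $w(\ell)\le C_0\Delta\ell$. Apply Theorem~\ref{thm:criterion} with
\[
\ell=\bigl\lfloor\sqrt{\xi\log n/\beta}\bigr\rfloor .
\]
Both $\beta\ell$ and $\xi\log n/(\ell+1)$ are at most $\sqrt{\beta\xi\log n}$. This proves the first inequality. The second follows from $\log n\le C\xi$.

(ii) Suppose that $D\le n/(\log n)^a$. By Theorem~\ref{thm:HT} and transitivity, each vertex belongs to a cluster with at least $0.9n$ vertices with probability at least $0.81$. Such a cluster is unique, so~\ref{A2} holds with $p=p(\Delta)$ and $\theta=1/2$. Part~(i) applies, and its error is at most $C(\xi+\beta\log n)$.

Suppose instead that $D>n/(\log n)^a$. There are at least $D/2$ integers $r$ with $0\le r<D/2$, and for each of them $|B(x,r)|\le n/2$. For one of them, $|B(x,r+1)|\le n^{2/D}|B(x,r)|$. Thus $h\le\Delta(n^{2/D}-1)\le C(\log n)/D$. Theorem~\ref{thm:width} gives $\xi\le C(\log n)^{a+1}$. The assertion now follows from $0\le\log\tau\le2\beta\xi+\log n$.
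\end{proof}

\section{Balls in infinite graphs}\label{sec:balls}
\subsection{Polynomial growth}
Let $\Gamma$ be as in Theorem~\ref{thm:balls}(i). Choose $d$ such that $|B(o,j)|\le Cj^d$ for $j\ge1$, and fix $p\in(p_c(\Gamma),1)$. Let $\mathcal A(y,j)$ be the event that
\begin{itemize}
\item an open path joins $B(y,j/10)$ to the boundary of $B(y,j)$, and
\item at most one cluster of the configuration in $B(y,j/2)$ joins $B(y,j/5)$ to the boundary of $B(y,j/2)$.
\end{itemize}
Contreras, Martineau and Tassion~\cite[Proposition~1.3]{CMT} proved that $P_p(\mathcal A(y,j))\ge1-e^{-\sqrt j}$ for all sufficiently large $j$.

\begin{proof}[Proof of Theorem~\ref{thm:balls}(i)]
Let $n=|B(o,r)|$. For $x\in B(o,r)$, let $x_j$ be the vertex reached after $j$ steps along a geodesic from $x$ to $o$, with $x_j=o$ once the geodesic ends. For $j\le r$, we have $x\in B(x_j,j)\subset B(o,r)$.

Suppose that $j<r$ is large and that $\mathcal A(x_j,j)$ and $\mathcal A(x_{j+1},j+1)$ occur. The two open paths they provide both run from $B(x_j,j/5)$ to the boundary of $B(x_j,j/2)$. They are therefore connected in $G_r$. Since $x_r=o$ for every $x$, a union bound gives an integer $i_0$ such that
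\begin{equation}\label{eq:chain}
P_p\bigl(B(x_i,i)\lra B(y_i,i)\text{ in }G_r\bigr)\ge1-2\sum_{j\ge i}e^{-\sqrt j}\ge1-e^{-\sqrt i/2}
\end{equation}
for all $x,y\in B(o,r)$ and $i_0\le i\le r$. Take $i=i_0$, and require also that all edges in these two balls be open. The Harris inequality shows that $G_r$ satisfies~\ref{A2} for $r\ge i_0$, with $\theta$ independent of $r$.

We next bound $w(\ell)$ for $\ell\ge1$. Let $A\subset B(o,r)$ have at most $\ell$ boundary edges in $G_r$. Choose $i$ with $i_0\le i\le C\ell^2$ and $e^{-\sqrt i/2}<(1-p)^\ell$. Suppose that $i\le r$. With probability at least $(1-p)^\ell$, all boundary edges of $A$ are closed. So, by~\eqref{eq:chain}, one of the two sides contains no ball of the form $B(x_i,i)$. Every vertex on that side is within distance $2i$ of a boundary edge. Hence
\[
\min\{|A|,n-|A|\}\le2\ell\,|B(o,2i)|\le C\ell^{2d+1}.
\]
If $i>r$, the same bound holds because $n\le|B(o,i)|$.

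It follows that $w(\ell)\le C\ell^{2d+1}$ and that $\xi_r\ge cn^{1/(2d+1)}$. Take $\ell=\lceil\log n\rceil$. For large $r$, both $w(\ell)+\Delta\ell$ and $\log n$ are at most $\sqrt{\xi_r}$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:upper} complete the proof.
\end{proof}

\subsection{A counterexample}
The example is built from subdivided expanders. These have large cut-width, but their relaxation time does not grow with the volume.

\begin{lemma}\label{lem:subdivided}
Let $X$ be obtained from a finite cubic graph by inserting $k\ge1$ vertices in each edge. If $(\tanh\beta)^{k+1}\le1/60$, then the relaxation time of $X$ is at most a constant $C_k$ depending only on $k$.
\end{lemma}
\begin{proof}
For each original vertex, consider the set consisting of that vertex and the $3k$ vertices inserted in its edges. Resample each such set at rate one. Use the Hamming distance with weight $20k$ on original vertices and weight $1$ on inserted vertices.

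A single disagreement at an inserted vertex disappears at rate $2$ and cannot spread. A single disagreement at an original vertex disappears at rate $1$ and affects three other sets. An update of one of these makes its centre disagree with probability at most $(\tanh\beta)^{k+1}$, under the monotone coupling. The drift of the distance is thus at most $-20k+3(3k+k/3)=-10k$. By path coupling, this dynamics has spectral gap at least $1/2$~\cite[Chapters~13 and~14]{LP}.

Each vertex lies in at most two of the sets. Hence the single-site relaxation time of $X$ is at most four times the largest single-site relaxation time of one set under any boundary condition. The latter is bounded in terms of $k$, since the size of the set and the range of $\beta$ are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}(ii)]
Let $X_k$ be obtained as in Lemma~\ref{lem:subdivided} from a graph with $m_k$ vertices in a fixed family of cubic expanders. Its diameter is at most $Ck\log m_k$. Its cut-width is at least $cm_k$, as one sees from an initial segment containing half of the original vertices.

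Attach an infinite ray to the origin $o$ of $\mathbb Z^2$. Join $X_k$ by one edge to the vertex of the ray at distance $\rho_k=\lceil\log m_k\rceil$ from $o$. The resulting graph $\Gamma$ has bounded degree and $p_c(\Gamma)\le p_c(\mathbb Z^2)<1$. Put $r_k=\rho_k+1+\operatorname{diam}X_k$. Choose $m_k$ recursively, so large that
\[
\log m_k\ge k+r_{k-1}+\log C_k+\sum_{j<k}|E(X_j)|.
\]

The ball $G_{r_k}$ consists of $X_k$ joined by one edge to a graph $Y_k$. The graph $Y_k$ is made of a ball in $\mathbb Z^2$, a segment of the ray, and $X_1,\dots,X_{k-1}$. Since $r_k\le C(\log m_k)^2$, it has cut-width at most $C(\log m_k)^2$ and at most $C(\log m_k)^4$ vertices.

Deleting the joining edge changes each probability, and each weight in the Dirichlet form, by a factor of at most $e^{2\beta}$. It therefore changes the relaxation time by a factor of at most $e^{4\beta}$. After the deletion, the relaxation time is the larger of those of $X_k$ and $Y_k$. For fixed $\beta$ and large $k$, Lemmas~\ref{lem:subdivided} and~\ref{lem:upper} give $\log\tau_{r_k}\le C(\beta)(\log m_k)^2$. Since $\xi_{r_k}\ge cm_k$, the result follows.
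\end{proof}

\begin{thebibliography}{99}
\bibitem{Aldous} D.~Aldous. On the Markov chain simulation method for uniform combinatorial distributions and simulated annealing. \emph{Probab. Engrg. Inform. Sci.} 1, 1987.
\bibitem{BaSz} L.~Babai and M.~Szegedy. Local expansion of symmetrical graphs. \emph{Combin. Probab. Comput.} 1, 1992.
\bibitem{BKMP} N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres. Glauber dynamics on trees and hyperbolic graphs. \emph{Probab. Theory Related Fields} 131, 2005. arXiv:math/0308284.
\bibitem{Bianchi} A.~Bianchi. Glauber dynamics on nonamenable graphs: boundary conditions and mixing time. \emph{Electron. J. Probab.} 13, 2008.
\bibitem{BiSe} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms} 12, 1991.
\bibitem{CGMS} F.~Cesi, G.~Guadagni, F.~Martinelli and R.~H. Schonmann. On the two-dimensional stochastic Ising model in the phase coexistence region near the critical point. \emph{J. Stat. Phys.} 85, 1996.
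\bibitem{CMT} D.~Contreras, S.~Martineau and V.~Tassion. Supercritical percolation on graphs of polynomial growth. \emph{Duke Math. J.} 173, 2024. arXiv:2107.06326.
\bibitem{DM} M.~DeVos and B.~Mohar. Small separations in vertex transitive graphs. arXiv:1110.4885.
\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}. Fifth edition, Springer, 2017.
\bibitem{DHJN} S.~Dommers, F.~den Hollander, O.~Jovanovski and F.~R. Nardi. Metastability for Glauber dynamics on random graphs. \emph{Ann. Appl. Probab.} 27, 2017.
\bibitem{EST} P.~Easo, F.~Severo and V.~Tassion. Counting minimal cutsets and $p_c<1$. \emph{Forum Math. Pi}, 2025.
\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Third edition, Springer, 2012.
\bibitem{HS} R.~Holley and D.~Stroock. Simulated annealing via Sobolev inequalities. \emph{Comm. Math. Phys.} 115, 1988.
\bibitem{HHKL} W.~Huang, D.~Hume, S.~J. Kelly and R.~Lam. A coarse geometric approach to graph layout problems. arXiv:2312.07105.
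\bibitem{HT} T.~Hutchcroft and M.~Tointon. Non-triviality of the phase transition for percolation on finite transitive graphs. arXiv:2104.05607.
\bibitem{LP} D.~A. Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, American Mathematical Society, 2017.
\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15, 1995.
\bibitem{MS} A.~Montanari and A.~Saberi. Convergence to equilibrium in local interaction games and Ising models. arXiv:0812.0198.
\bibitem{Nacu} \c{S}.~Nacu. Glauber dynamics on the cycle is monotone. \emph{Probab. Theory Related Fields} 127, 2003.
\bibitem{Thomas} L.~E. Thomas. Bound on the mass gap for finite volume stochastic Ising models at low temperature. \emph{Comm. Math. Phys.} 126, 1989.
\end{thebibliography}
\end{document}
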